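# Orthogonal stochastic duality in the hyperbolic basis of su(1,1): existence and a sharp speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenevelt obtained orthogonal stochastic dualities from the elliptic and parabolic bases of $\mathfrak{su}(1,1)$, but found no Markov interpretation in the hyperbolic basis. We construct an explicit Markov process in that basis, on every finite graph, and prove the three missing orthogonal dualities. We then show that a system of $\ell$ particles with a hyperbolic Markov dual jumps at mean rate $O(\log^2\ell)$, which rules out the inclusion process. The order $\log^2\ell$ is optimal: it is attained by a particle system whose dual is a jump-diffusion.

## 1. Background and results

### 1.1 Previous work

Groenevelt [G] obtains orthogonal duality functions as kernels of unitary intertwiners. In a discrete series representation of $\mathfrak{su}(1,1)$ one can diagonalize an elliptic, a parabolic or a hyperbolic element, so there are six pairs of types of bases. The three pairs without a hyperbolic basis give the Meixner, Laguerre and Bessel dualities of the symmetric inclusion process (SIP) and the Brownian energy process; see also [FG, RS1]. In the hyperbolic case, [G, §4.4] obtains only a duality with a difference operator having imaginary shifts, and remarks that there seems to be no Markov interpretation.

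Orthogonal duality has since been extended to asymmetric [CFG], multi-species [Z] and continuum [FJRW] systems. To my knowledge, these extensions contain no Markov process in the hyperbolic basis.

The closest work is by Franceschini, Gonçalves, Hayashi and Sasada [FGHS]. They construct a redistribution model with generalized hyperbolic secant (GHS) invariant measures, and ask whether it fits into a Lie algebra representation. Their table of models lists the GHS analogue of SIP as unknown, and has no GHS analogue of the harmonic process of [FGK, FrG].

### 1.2 Setting

For $a>0$ (equal to $2k$ in [G]), put
$$m_a(n)=\frac{(a)_n}{n!},\qquad w_a(x)=\frac{|\Gamma(a/2+ix)|^2}{2\pi\Gamma(a)},\qquad \nu(u)=\frac1{2u\sinh\pi u}.$$
We use the classical integral
$$\int_{\mathbb R}e^{2tx}w_a(x)\,dx=(2\cos t)^{-a},\qquad |\operatorname{Re}t|<\pi/2.\tag{1}$$
Thus $w_a*w_b=w_{a+b}$, and $\mu_a=2^aw_a\,dx$ is a probability measure. Define the Meixner–Pollaczek polynomials $p_n^a$ by
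$$G_a(z,x)=(1+z^2)^{-a/2}e^{2x\arctan z}=\sum_n m_a(n)p_n^a(x)z^n.$$
The GHS laws are $\mu_{a,\theta}=G_a(\theta,\cdot)\mu_a$, for $\theta\in\mathbb R$. By (1), $\int G_a(z,\cdot)G_a(\theta,\cdot)\,d\mu_a=(1-z\theta)^{-a}$ for small $z$. Hence
$$\int p_n^ap_l^a\,d\mu_a=\frac{\delta_{nl}}{m_a(n)},\qquad \int p_n^a\,d\mu_{a,\theta}=\theta^n.\tag{2}$$

Fix $N\ge2$ sites with shapes $\alpha_1,\dots,\alpha_N>0$. Write
$$D(n,x)=\prod_i p_{n_i}^{\alpha_i}(x_i),\quad m(n)=\prod_i m_{\alpha_i}(n_i),\quad \mu=\bigotimes_i\mu_{\alpha_i},\quad s(x)=\sum_i x_i.$$

A *particle system* is a Markov rate matrix $\mathcal L$ on $\mathbb N^N$ that conserves $|n|=\sum_i n_i$. A *hyperbolic dual* of $\mathcal L$ is a Markov transition semigroup $P_t$ on $\mathbb R^N$ that has finite moments, conserves $s$, and satisfies
$$\int P_t(x,dy)D(n,y)=\sum_{n'}e^{t\mathcal L}(n,n')D(n',x)\qquad\text{for all }t,n,x.$$

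Fix conductances $c_{ij}=c_{ji}\ge0$. In the *harmonic process* [FGK, FrG], $l$ particles jump from $i$ to $j$ at rate $c_{ij}\varphi_{\alpha_i}(n_i,l)$, where
$$\varphi_a(n,l)=\frac{m_a(n-l)}{l\,m_a(n)},\qquad 1\le l\le n.$$
In the *continuous harmonic process* $Y$ on $[0,\infty)^N$, site $i$ sends a fraction $v$ of its energy to $j$ at rate $c_{ij}(1-v)^{\alpha_i-1}dv/v$. It is dual to the harmonic process with duality function $\prod_i y_i^{n_i}/(\alpha_i)_{n_i}$, as the binomial theorem and the beta integral show; see [FFG].

### 1.3 New results

**Theorem 1 (the missing dualities).** For all shapes and conductances, the following hold.

**(a)** The harmonic process has a unique hyperbolic dual $X$. Its generator on polynomials is
$$Lf(x)=\sum_{i\ne j}c_{ij}\,\mathrm{PV}\!\!\int_{\mathbb R}\big[f(x-ue_i+ue_j)-f(x)\big]\frac{w_{\alpha_i}(x_i-u)}{w_{\alpha_i}(x_i)}\,\nu(u)\,du.\tag{3}$$
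Every measure $\bigotimes_i\mu_{\alpha_i,\theta}$ is reversible for $X$.

**(b)** The process $X$ is dual to $Y$ with duality function $\prod_i E_{\alpha_i}(x_i,y_i)$, and self-dual with duality function $\prod_iF_{\alpha_i}(x_i,y_i)$, where
$$E_a(x,y)=2^{-a/2}e^{\pi x/2+(1-i)y/2}\,{}_1F_1(\tfrac a2+ix;a;iy),$$
$$F_a(x,y)=2^{-a}e^{\pi(y-x)/2}\,{}_2F_1(\tfrac a2+ix,\tfrac a2+iy;a;-1).$$
These are kernels of unitary maps $L^2(\gamma_a)\to L^2(\mu_a)$ and $L^2(\mu_a)\to L^2(\mu_a)$, where $\gamma_a(dy)=y^{a-1}e^{-y}dy/\Gamma(a)$.

**(c)** Consider the discrete Kipnis–Marchioro–Presutti model, which at rate $c_{ij}$ resamples $(n_i,n_j)$ from $m$ conditionally on its sum. Its hyperbolic dual is the GHS redistribution model, which does the same with $\mu$.

So all six pairs of types of bases carry orthogonal dualities between Markov processes. Part (c) and §2.1 answer the question of [FGHS].

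Let $\pi_\ell$ be the probability measure on $\{|n|=\ell\}$ proportional to $m$. The mean jump rate with $\ell$ particles is
$$\bar q(\ell)=-\sum_n\pi_\ell(n)\mathcal L(n,n).$$

**Theorem 2 (speed limit).** Let $\mathcal L$ be any particle system with a hyperbolic dual, and let $\kappa=\max_i|\mathcal L(e_i,e_i)|$. Then each $\pi_\ell$ is stationary, and
$$\bar q(\ell)\le C_\alpha\,\kappa\log^2(\ell+1).$$
If $N=2$, then $\mathcal L$ is a function of the Casimir operator, and the bound holds for the jump rate out of every state with $\ell$ particles.

SIP has $\bar q(\ell)\asymp\ell^2$ on any graph with an edge. It therefore has no hyperbolic dual.

**Theorem 3 (sharpness).** Suppose all $\alpha_i\ge2$ and some $c_{ij}>0$. There is a reversible particle system $\sum_{i<j}c_{ij}\mathcal M_{ij}$, with $\mathcal M_{ij}$ acting on sites $i,j$, that has a hyperbolic dual and satisfies $\bar q(\ell)\asymp\log^2\ell$. The dual is a jump-diffusion, whose edge generators have second-order part $\frac12(\partial_i-\partial_j)^2$.

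For smaller shapes I do not determine the optimal order. The harmonic process shows that it is at least $\log\ell$.

As an application, take the chain $1,\dots,N$ with unit nearest-neighbour conductances and all shapes equal to $a$. Define reservoirs by
$$R_{i,\theta}f=\mathrm{PV}\!\!\int\Big\{\frac{w_a(x_i-u)}{w_a(x_i)}[f(x-ue_i)-f(x)]+e^{2u\arctan\theta}[f(x+ue_i)-f(x)]\Big\}\nu(u)\,du.$$

**Theorem 4 (steady state).** For $\theta_L,\theta_R\in\mathbb R$, the operator $L+R_{1,\theta_L}+R_{N,\theta_R}$ on polynomials generates a unique Markov semigroup. From every starting point, it converges weakly to its unique stationary law
$$\mathbb E\bigotimes_{i=1}^N\mu_{a,\Theta_i},\qquad \Theta_i=\theta_L+(\theta_R-\theta_L)(B_1+\dots+B_i),$$
where $(B_1,\dots,B_{N+1})$ is Dirichlet$(a,\dots,a)$.

## 2. Tools

### 2.1 The representation

The identity $(1+z^2)\partial_zG_a=(2x-az)G_a$ gives
$$2xp_n^a=(a+n)p_{n+1}^a+np_{n-1}^a.$$
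Let $V_\ell=\operatorname{span}\{D(n,\cdot):|n|=\ell\}$. These spaces are orthogonal in $L^2(\mu)$. Their sum is dense, since $\mu$ has exponential moments. Multiplication by $2s$ equals $A^++A^-$, where
$$A^+D(n,\cdot)=\sum_i(\alpha_i+n_i)D(n+e_i,\cdot),\qquad A^-D(n,\cdot)=\sum_i n_iD(n-e_i,\cdot).$$
The operators $A^\pm$ are mutually adjoint, and $[A^-,A^+]=2\ell+\sum_i\alpha_i$ on $V_\ell$. This is the tensor product of discrete series representations, with the hyperbolic element $A^++A^-$ diagonalized.

For a matrix $T$ conserving $|n|$, define its *transform* on polynomials by
$$\widehat TD(n,\cdot)=\sum_{n'}T(n,n')D(n',\cdot).$$
It preserves each $V_\ell$. Therefore, if $\widehat T$ commutes with $s$, it commutes with both $A^+$ and $A^-$.

### 2.2 Splitting and merging

To *merge* two sites, add their contents and their shapes. To *split* a site of shape $a+b$ into shapes $a$ and $b$, draw the first piece from
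$$\beta_{a,b}(n;l)=\frac{m_a(l)m_b(n-l)}{m_{a+b}(n)}\quad\text{or}\quad \mathsf B_{a,b}(x;du)=\frac{w_a(u)w_b(x-u)}{w_{a+b}(x)}\,du,$$
in the discrete and real cases respectively. The next lemma is classical for the Meixner families; see [E, DKS].

**Lemma 5.** We have
$$p_n^{a+b}(u+v)=\sum_l\beta_{a,b}(n;l)p_l^a(u)p_{n-l}^b(v),$$
$$\int\mathsf B_{a,b}(x;du)\,p_l^a(u)p_k^b(x-u)=p_{l+k}^{a+b}(x).$$
Both identities also hold with $p_n^a$ replaced by $d_n^a(x)=(a/2+ix)_n/(a)_n$.

*Proof.* The first identity is $G_{a+b}(z,u+v)=G_a(z,u)G_b(z,v)$.

The left side of the second is a conditional expectation, so it lies in $L^2(\mu_{a+b})$. By the first identity and (2), its inner product with $p_n^{a+b}$ is $\delta_{n,l+k}/m_{a+b}(n)$. Completeness and continuity give the claim.

For $d_n^a$, the first identity is Chu–Vandermonde. The second is Barnes' first lemma,
$$\frac1{2\pi}\int\Gamma(A+iu)\Gamma(B+iu)\Gamma(C-iu)\Gamma(D-iu)\,du=\frac{\Gamma(A+C)\Gamma(A+D)\Gamma(B+C)\Gamma(B+D)}{\Gamma(A+B+C+D)},$$
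with $(A,B,C,D)=(\frac a2+l,\frac b2-ix,\frac a2,\frac b2+k+ix)$. ∎

Thus the transform interchanges splitting and merging, and reverses the order of operations.

For two sites of shapes $a,b$ and $0<\varepsilon<\min(a,b)$, let $K_\varepsilon$ be the discrete *exchange kernel* of [RS2]. It splits a piece of shape $\varepsilon$ off each site and merges it into the other site. By Lemma 5, $\widehat K_\varepsilon$ is the Markov kernel on $\mathbb R^2$ given by the same recipe. In particular, it commutes with $s$.

The kernel $K_\varepsilon$ is reversible for $m$. Indeed, $m(n)K_\varepsilon(n,n')$ is the sum of
$$m_{a-\varepsilon}(l_{11})m_\varepsilon(l_{12})m_\varepsilon(l_{21})m_{b-\varepsilon}(l_{22})$$
over tables $(l_{ij})$ with row sums $n$ and column sums $n'$. Its entries are polynomials in $\varepsilon$, so we can write
$$K_\varepsilon=I+\varepsilon K^{(1)}+\varepsilon^2K^{(2)}+\cdots.$$
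Each $K^{(j)}$ has zero row sums, is symmetric with respect to $m$, and has a transform commuting with $s$. Since $m_\varepsilon(l)=\varepsilon/l+O(\varepsilon^2)$ for $l\ge1$, the matrix $K^{(1)}$ is the two-site harmonic generator.

Let $\psi=\Gamma'/\Gamma$ and $\eta(u)=\operatorname{Re}\psi(1+iu)-\psi(2)$.

**Lemma 6.** As $\varepsilon\downarrow0$, uniformly on bounded sets of Schwartz test functions,
$$w_\varepsilon=\delta+\varepsilon\Delta_1+\varepsilon^2\Delta_2+O(\varepsilon^3),$$
where
$$\langle\Delta_1,f\rangle=\mathrm{PV}\!\!\int(f(u)-f(0))\nu(u)\,du-f(0)\log2,\qquad \Delta_2=-\tfrac18\delta''+\nu\,(\eta+1).$$
The function $\nu(\eta+1)$ is smooth.

*Proof.* By (1), the Fourier transform of $w_\varepsilon$ is $e^{-\varepsilon\Lambda}$, where $\Lambda(\xi)=\log(2\cosh(\xi/2))$. Taylor's formula gives the expansion, with $\Delta_1$ and $\Delta_2$ having Fourier transforms $-\Lambda$ and $\Lambda^2/2$.

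Since $u^2\nu=w_2$, differentiating twice verifies $\int(1-\cos\xi u)\nu(u)\,du=\log\cosh(\xi/2)$. This identifies $\Delta_1$.

The function $\Lambda^2/2-\xi^2/8$ decays exponentially, so $\Delta_2+\delta''/8$ is smooth. It is identified by the expansion
$$w_\varepsilon(u)=\varepsilon\nu(u)\big(1+\varepsilon(\eta(u)+1)+O(\varepsilon^2)\big),$$
which is locally uniform on $u\ne0$. ∎

### 2.3 From generators to processes

An operator $L$ on real polynomials satisfies the *minimum principle* if $f\ge0$ and $f(x)=0$ imply $Lf(x)\ge0$.

**Lemma 7.** Suppose $L$ does not increase degree, satisfies the minimum principle, and has $L1=0$. Suppose also that $|e^{tL}D(n,\cdot)(x)|\le C_xR^{|n|}$ for some $R$ and all $t\ge0$, $n$, $x$. Then there is a unique Markov semigroup $P_t$ that equals $e^{tL}$ on polynomials, and each $P_t(x,\cdot)$ has an exponential moment.

Consequently, a particle system $\mathcal L$ has a unique hyperbolic dual whenever $\widehat{\mathcal L}$ commutes with $s$ and satisfies the minimum principle. If $\mathcal L$ is also reversible for $m$, the dual is reversible for every $\bigotimes_i\mu_{\alpha_i,\theta}$.

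*Proof.* Let $f\ge0$ have degree less than $2d$. Put $U=(1+|x|^2)^d$, so that $LU\le cU$ for some $c$. For large $\lambda>c$, let $g=(\lambda-L)^{-1}f$, which also has degree less than $2d$.

Suppose $g$ is negative somewhere. Then $g/U$ attains a minimum $-b<0$ at some $x_0$. The minimum principle applied to $g+bU$ gives $Lg(x_0)\ge cg(x_0)$. Hence $f(x_0)\le(\lambda-c)g(x_0)<0$, a contradiction.

So $e^{tL}=\lim_k(1-tL/k)^{-k}$ preserves nonnegative polynomials. By Haviland's theorem, a linear functional that is nonnegative on nonnegative polynomials is integration against a measure. This gives probability measures $P_t(x,\cdot)$.

The formal moment generating series of the coordinate $y_i$ under $P_t(x,\cdot)$ is
$$\sum_k\frac{(2\tau)^k}{k!}\int y_i^k\,P_t(x,dy)=(\cos\tau)^{-\alpha_i}\sum_k m_{\alpha_i}(k)\,e^{tL}D(ke_i,\cdot)(x)\tan^k\tau.$$
It has positive radius of convergence. So $P_t(x,\cdot)$ has an exponential moment and is determined by its moments. The method of moments gives weak continuity in $(t,x)$. The Chapman–Kolmogorov equation holds because its two sides have the same moments.

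For a particle system, Cauchy's estimate on $|z|=1/2$ gives $|D(n,x)|\le C_x3^{|n|}$, which implies the growth condition. Commutation with $s$ gives $\int(s(y)-s(x))^2P_t(x,dy)=0$, so $s$ is conserved.

If $\mathcal L$ is reversible for $m$, then $P_t$ is symmetric on polynomials in $L^2(\mu)$, by (2). The measure $\mu(dx)P_t(x,dy)$ has both marginals $\mu$. It is therefore determined by its moments, and so is symmetric. Finally, $\bigotimes_i\mu_{\alpha_i,\theta}$ is $\mu$ multiplied by a function of the conserved quantity $s$. ∎

## 3. Proof of Theorem 1

**(a)** The map $b\mapsto w_b$ is smooth from $(0,\infty)$ into Schwartz space, by (1). So Lemma 6 gives, for $k\ge1$,
$$\int u^k\,\mathsf B_{\varepsilon,a-\varepsilon}(x;du)=\varepsilon\,\mathrm{PV}\!\!\int u^k\frac{w_a(x-u)}{w_a(x)}\nu(u)\,du+O(\varepsilon^2).$$
We have $\widehat K_\varepsilon f(x)=\mathbb Ef(x_1-U_1+U_2,x_2+U_1-U_2)$, with independent pieces $U_1,U_2$. Expand this in monomials in $U_1,U_2$. Mixed monomials contribute $O(\varepsilon^2)$, so $\widehat K^{(1)}$ is the two-site operator (3). Sum over edges. The operator (3) satisfies the minimum principle because its kernel is nonnegative. Lemma 7 now applies.

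**(c)** Both resampling kernels are "merge, then split". Apply Lemmas 5 and 7.

**(b)** Put $d(n,x)=\prod_i d_{n_i}^{\alpha_i}(x_i)$. By Lemma 5, $d$ is a duality function for $K_\varepsilon$ and $\widehat K_\varepsilon$. It is therefore one for the harmonic process and $X$.

Let $d'$ be either $\prod_i y_i^{n_i}/(\alpha_i)_{n_i}$ or $d$. Reversibility for $m$ shows that each polynomial
$$\sum_{|n|=\ell}m(n)d(n,x)d'(n,y)$$
is a duality function between $X$ and $Y$, or between $X$ and itself, respectively. Multiplying by $\zeta^\ell$ and summing over $\ell$ gives products of
$${}_1F_1(\tfrac a2+ix;a;\zeta y)\qquad\text{or}\qquad{}_2F_1(\tfrac a2+ix,\tfrac a2+iy;a;\zeta).$$

To interchange the sum with expectations, use
$$|m_a(n)d_n^a(x)|\le r^{-n}(1-r)^{-a/2-|x|}\qquad(0<r<1).$$
Since $X_t$ has an exponential moment and $Y_t$ is bounded, this justifies the interchange for all $\zeta$ in the first case, and for small $\zeta$ in the second.

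On the sector $|\arg(1-\zeta)|<r$, Euler's integral bounds the ${}_2F_1$ by $C_ye^{r|x|}$, locally uniformly in $\zeta$. The symmetric bound also holds. For small $r$, both sides of the self-duality relation are thus analytic in the sector, and the relation extends to $\zeta=-1$. The exponential prefactors in $E_a$ and $F_a$ multiply to functions of the conserved totals. This proves both dualities.

The unitarity of such kernels is classical [BW]. Here is a check in our normalization.

For $\operatorname{Re}\lambda>0$,
$$\int_0^\infty e^{-\lambda y}\,{}_1F_1(\tfrac a2+ix;a;iy)\frac{y^{a-1}}{\Gamma(a)}dy=\lambda^{-a/2+ix}(\lambda-i)^{-a/2-ix}.$$
Taking $\lambda=\frac{1+z}{2(1-z)}+\frac i2$ shows that $E_a$ maps $(1-z)^{-a}e^{-yz/(1-z)}$ to $G_a(z,\cdot)$, for $-1<z<1$. Both families have dense span and Gram kernel $(1-zz')^{-a}$.

For $\operatorname{Im}\tau>0$, put $g_\tau(y)=\tau^{-a/2-iy}e^{-\pi y/2}$. These functions have dense span in $L^2(\mu_a)$ and, by (1), Gram kernel $2^a(-i(\tau-\overline{\tau'}))^{-a}$. Euler's integral reads
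$$w_a(y)\,{}_2F_1(\tfrac a2+ix,\tfrac a2+iy;a;-1)=\frac1{2\pi}\int_0^\infty\tau^{a/2+iy-1}(1+\tau)^{-a/2+ix}(1+2\tau)^{-a/2-ix}d\tau.$$
By Mellin inversion and analytic continuation, $F_a$ maps $g_\tau$ to $(1+\tau)^{-a}g_{(1+2\tau)/(1+\tau)}$. This Möbius map lies in $SL(2,\mathbb R)$, so the Gram kernel is preserved and the range is dense. ∎

## 4. Proof of Theorem 2

### 4.1 Two sites

Let the shapes be $a,b$. The commutation relation shows that $A^+$ is injective. Since $\dim V_j=j+1$, the kernel of $A^-$ in $V_j$ is spanned by one polynomial $q_j$. The space of polynomials is then the sum of the spaces
$$\mathcal W_j=\operatorname{span}\{(A^+)^rq_j:r\ge0\}=q_j\,\mathbb R[s].$$

Let $\mathcal C$ be the SIP generator, with one-particle jump rates $n_1(b+n_2)$ and $n_2(a+n_1)$. The formulas for $A^\pm$ give
$$-\widehat{\mathcal C}=\ell(\ell+a+b-1)-A^+A^-\quad\text{on }V_\ell.$$
This is the Casimir operator, up to normalization. By the commutation relation it equals $j(j+a+b-1)$ on $\mathcal W_j$. In particular, the $\mathcal W_j$ are orthogonal. Any transform commuting with $s$ is scalar on each $\mathcal W_j$, and so is a function of the Casimir.

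**Proposition 8.** Let $T$ be a stochastic matrix on $\mathbb N^2$ conserving $|n|$. Suppose $\widehat T$ is given by a Markov kernel $Q$ conserving $s$. Let $\lambda_j$ be its eigenvalue on $\mathcal W_j$. Then
$$1-\lambda_j\le C_{a,b}(1-\lambda_1)\log^2(j+1),$$
$$1-T(n,n)\le C_{a,b}(1-\lambda_1)\log^2(|n|+1).$$

*Proof.* The $\lambda_j$ are real eigenvalues of a stochastic matrix, so $|\lambda_j|\le1$. Also $\mu Q=\mu$, because these measures have the same moments. Hence $Q$ is a self-adjoint contraction of $L^2(\mu)$.

*Step 1: the gaps $1-\lambda_j$ are almost increasing.* We use an idea of Tyan and Thomas [TT]. Write $x_1^j=\sum_{l\le j}q_lr_l(s)$ with polynomials $r_l$. On the line $s=0$, the polynomial $Qx_1^j-\lambda_jx_1^j$ has degree less than $j$. Therefore
$$\lambda_j=\lim_{R\to\infty}\int(y_1/R)^j\,Q((R,-R),dy).$$
By Hamburger's theorem, $(\lambda_j)$ is the moment sequence of a probability measure. Since the sequence is bounded, the measure lives on $[-1,1]$.

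For $t\in[-1,1]$ and $l\ge j\ge1$, we have $1-t^j\le(1-t^l)+(1-t)$. (The first term suffices if $t\ge0$, and the second if $t<0$.) Thus
$$1-\lambda_j\le(1-\lambda_l)+(1-\lambda_1)\qquad(l\ge j).\tag{4}$$

*Step 2: a Lipschitz test function.* Let $f=e^{i\xi x_1}$, a unit vector. Define a random integer $J$ by letting $\mathbb P(J=j)$ be the squared norm of the projection of $f$ onto $\overline{\mathcal W_j}$. Since $x_1\in\mathcal W_0+\mathcal W_1$ and $\|x_1\|^2=a/4$,
$$\mathbb E(1-\lambda_J)=\tfrac12\iint|f(x)-f(y)|^2\mu(dx)Q(x,dy)\le\xi^2\langle x_1,(I-Q)x_1\rangle\le\tfrac a4\xi^2(1-\lambda_1).\tag{5}$$

*Step 3: $J$ is exponentially large in $\xi$.* Put $\tau=\tanh(\xi/2)$ and $\sigma=\sinh^2(\xi/2)$. Then $f=(1-\tau^2)^{a/2}G_a(i\tau,x_1)$. Its component in $V_\ell$ is a multiple of $D((\ell,0),\cdot)$, with squared norm $m_a(\ell)\tau^{2\ell}(1-\tau^2)^a$. These weights form a negative binomial law, with first two factorial moments $a\sigma$ and $a(a+1)\sigma^2$.

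At the state $(\ell,0)$, the diagonal entries of $-\mathcal C$ and $\mathcal C^2$ are $b\ell$ and $b^2\ell^2+b\ell(a+\ell-1)$. Hence $Z=J(J+a+b-1)$ satisfies
$$\mathbb EZ=ab\sigma,\qquad \mathbb EZ^2=ab(a+1)(b+1)\sigma^2+ab(a+b)\sigma.$$
The Paley–Zygmund inequality gives $\mathbb P(Z\ge ab\sigma/2)\ge c$ for all $\sigma\ge1$, where $c=c_{a,b}>0$.

Given $j\ge1$, choose $\xi>0$ so that $\sigma=\max\{1,2j(j+a+b-1)/(ab)\}$. Then $\mathbb P(J\ge j)\ge c$ and $\xi\le C\log(j+1)$. By (4) and (5),
$$1-\lambda_j\le(1-\lambda_1)+c^{-1}\mathbb E(1-\lambda_J)\le C_{a,b}(1-\lambda_1)\log^2(j+1).$$
Finally, $1-T(n,n)$ is the Rayleigh quotient of $I-Q$ at $D(n,\cdot)$. It is thus an average of the numbers $1-\lambda_j$ with $j\le|n|$. ∎

### 4.2 Any number of sites

The operator $\widehat{\mathcal L}$ commutes with $A^+$, so it annihilates
$$(A^+)^\ell1=\ell!\sum_{|n|=\ell}m(n)D(n,\cdot).$$
This says that $\pi_\ell$ is stationary.

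Fix $i$, and consider two sites of shapes $\alpha_i$ and $\sum_{j\ne i}\alpha_j$. Define $T_t$ as follows: split the second site into the sites $j\ne i$, apply $e^{t\mathcal L}$, and merge those sites again. By Lemma 5, $\widehat T_t$ is the Markov kernel built in the same way from $P_t$. Taking the trace on one-particle states gives
$$1-\lambda_1=T_t(e_1,e_2)+T_t(e_2,e_1)\le2\kappa t.$$
Splitting carries the two-site measure $\pi_\ell$ to the $N$-site one. Proposition 8 therefore yields
$$\mathbb P_{\pi_\ell}\big(n_i(t)\ne n_i(0)\big)\le C_\alpha\kappa t\log^2(\ell+1).$$
Sum over $i$, divide by $t$, and let $t\downarrow0$. For $N=2$, applying Proposition 8 directly to $e^{t\mathcal L}$ gives the pointwise bound. ∎

## 5. Proof of Theorem 3

For two sites of shapes $a,b\ge2$, define
$$\mathcal M=-K^{(2)}+C_0K^{(1)}+C_0(K_1-I),$$
where $K_1$ is the exchange kernel at $\varepsilon=1$ and $C_0$ is a large absolute constant. By §2.2 and Lemma 7, we need three things: the lower bound on rates, nonnegativity of the off-diagonal entries of $\mathcal M$, and the minimum principle for $\widehat{\mathcal M}$.

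### 5.1 The lower bound and a reduction

We have $-\mathcal M(n,n)\ge K^{(2)}(n,n)$, and
$$K_\varepsilon(n,n)=\sum_l\beta_{\varepsilon,a-\varepsilon}(n_1;l)\,\beta_{\varepsilon,b-\varepsilon}(n_2;l).$$
The terms with $l\ge1$ have nonnegative $\varepsilon^2$ coefficient. The term $l=0$ is
$$\prod_{0\le k<n_1}\Big(1-\frac\varepsilon{a+k}\Big)\prod_{0\le k<n_2}\Big(1-\frac\varepsilon{b+k}\Big),$$
whose $\varepsilon^2$ coefficient is at least $c\log^2|n|$ for $|n|\ge2$.

On $N$ sites under $\pi_\ell$, the variable $n_i+n_j$ is at most $\ell$ and has mean proportional to $\ell$. So it exceeds a fixed multiple of $\ell$ with probability bounded below. This gives $\bar q(\ell)\ge c'\log^2\ell$. Theorem 2 supplies the matching upper bound.

It suffices to prove the two positivity statements for $a=b=2$. Indeed, for $\varepsilon<2$, the general exchange kernel is obtained by splitting off a piece of shape $2$ at each site, applying the $(2,2)$ kernel to these pieces, and merging back. The same then holds for $\mathcal M$ and $\widehat{\mathcal M}$. This operation preserves both positivity statements, because splitting and merging back is the identity.

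From now on $a=b=2$, and $C,c$ denote positive absolute constants.

### 5.2 The particle side

By symmetry, consider a jump $n\to n'=(n_1-u,n_2+u)$ with $1\le u\le n_1$. Put
$$d=\min(n_1-u,n_2),\qquad r=(n_1-u+1)(n_2+1)/u.$$
Then
$$m(n)K_\varepsilon(n,n')=\sum_{l=0}^dm_\varepsilon(u+l)\,m_\varepsilon(l)\,m_{2-\varepsilon}(n_1-u-l)\,m_{2-\varepsilon}(n_2-l).$$
This equals $d+1$ at $\varepsilon=1$, and its $\varepsilon$ coefficient is $r$.

Let $H_k$ denote the harmonic numbers. The term $l=0$ has $\varepsilon^2$ coefficient
$$r(H_{u-1}-H_{n_1-u+1}-H_{n_2+1}+2)\le r(3-\log r).$$
Each term $l\ge1$ has $\varepsilon^2$ coefficient at most $r/l$. Thus
$$m(n)K^{(2)}(n,n')\le4r+r\log\frac{d+1}r\le4r+(d+1).$$
So $\mathcal M(n,n')\ge0$ if $C_0\ge4$.

### 5.3 The hyperbolic side

Write
$$W(v)=w_2(v)=v^2\nu(v)=\omega(v)e^{-\pi|v|},\qquad \omega(v)=\frac{|v|}{1-e^{-2\pi|v|}},\qquad \phi_x(v)=\frac{W(x-v)}{W(x)}.$$
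We use three elementary facts.

1. The function $\omega$ increases with $|v|$, satisfies $\omega\ge|v|$, and is comparable to $1+|v|$. Also $\eta=\log\omega+O(1)$, so $\eta$ is bounded below.
2. Every derivative of $\log W$ of positive order is bounded. So $\phi_x$, its derivatives and $1/\phi_x$ are bounded on compact sets, uniformly in $x$.
3. For $|v|\ge1$, we have $\nu(v)\phi_x(v)\le C/|v|$. Indeed, if $t$ is the distance from $v$ to the segment between $0$ and $x$, the left side is at most $C(1+t)e^{-2\pi t}/|v|$.

Fix $(x_1,x_2)$ and put $g_\varepsilon^x(v)=w_\varepsilon(v)w_{2-\varepsilon}(x-v)$. Under $\widehat K_\varepsilon$, the net transfer $u$ from site 1 to site 2 has density $k_\varepsilon(u)/(W(x_1)W(x_2))$, where
$$k_\varepsilon=g_\varepsilon^{x_1}*g_\varepsilon^{-x_2}.$$
Since $w_{2-\varepsilon}=W-\varepsilon W\eta+O(\varepsilon^2)$, Lemma 6 gives
$$\frac{g_\varepsilon^x}{W(x)}=\delta+\varepsilon\big(\phi_x\Delta_1-\eta(x)\delta\big)+\varepsilon^2\big(\phi_x\Delta_2-\eta(x-\cdot)\phi_x\Delta_1+b_x\delta\big)+O(\varepsilon^3)\tag{6}$$
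for some number $b_x$. The coefficients are rapidly decreasing distributions, and the expansion can be tested against polynomials.

Let $k^{(1)},k^{(2)}$ be the resulting coefficients of $k_\varepsilon$. Then $u^2k^{(1)}=u^2(h_1+h_2)$, where
$$h_1=\nu(u)W(x_1)W(x_2+u),\qquad h_2=\nu(u)W(x_1-u)W(x_2).$$

If $f\ge0$ and $f(x)=0$, then $f(x_1-u,x_2+u)$ is $u^2$ times a nonnegative polynomial. So the minimum principle follows from the inequality of distributions
$$u^2k^{(2)}\le C_0u^2(h_1+h_2+k_1).\tag{7}$$
We prove (7) on $|u|<3$ and on $|u|>2$.

**Small transfers: $|u|<3$.** By (6), $u^2k^{(2)}/(W(x_1)W(x_2))$ is a sum of three kinds of terms.

- There are two terms $u^2\phi_x\Delta_2$. Each is $-\delta/4$ plus a uniformly bounded function.
- There are terms equal to $W(u)\phi_x(u)$ times a value of $-\eta$. These are uniformly bounded above.
- There is the term $u^2\big[(\phi_{x_1}\Delta_1)*(\phi_{-x_2}\Delta_1)\big]$.

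For the last term, take a smooth compactly supported cutoff $\chi$ equal to $1$ on $[-5,5]$. Put $A=\chi\phi_{x_1}\Delta_1$ and $B=\chi\phi_{-x_2}\Delta_1$. By facts 2 and 3, the convolution differs from $A*B$ by a uniformly bounded function on $|u|<3$. Moreover,
$$u^2(A*B)=(u^2A)*B+2(uA)*(uB)+A*(u^2B).$$
The outer terms are uniformly bounded, since $u^2A$ and $u^2B$ are uniformly smooth.

Both $uA$ and $uB$ equal $(2\pi)^{-1}\chi\,\mathrm{PV}(1/u)$ plus a uniformly smooth compactly supported function. Taking Fourier transforms shows that the convolution square of $\chi\,\mathrm{PV}(1/u)$ is $-\pi^2\delta$ plus a smooth function. So the middle term is $-\delta/2$ plus a uniformly bounded function.

Altogether, on $|u|<3$,
$$\frac{u^2k^{(2)}}{W(x_1)W(x_2)}=-\delta+(\text{a function bounded above by }C).\tag{8}$$
Fact 2 gives $u^2(h_1+h_2)\ge cW(x_1)W(x_2)$ there, so (7) holds. The atom in (8) is the diffusion term $\frac12(\partial_1-\partial_2)^2$ of $\widehat{\mathcal M}$. It is unchanged by the reduction in §5.1.

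**Large transfers: $|u|>2$.** Consider the four points
$$u_1=0,\qquad u_2=u,\qquad z_1=x_1,\qquad z_2=x_2+u.$$
Order them, breaking ties arbitrarily. Let $M$ be the interval between the middle two points, let $d$ be its length, and let $\mathcal I$ be the set of $i$ such that $u_i$ is one of the middle two.

Let $S(v)$ be the sum of the distances from $v$ to the four points. It has a constant value $S_0$ on $M$, and $S(v)\ge S_0+2\operatorname{dist}(v,M)$. Put
$$E=e^{-\pi S_0},\qquad r_i=\frac{\omega(u_i-z_1)\,\omega(u_i-z_2)}{|u|}.$$
Then $h_i=r_ie^{-\pi S(u_i)}/(1-e^{-2\pi|u|})$. Also $w_1(v)=1/(2\cosh\pi v)$, so $k_1\ge\frac1{16}\int e^{-\pi S}$. Consequently
$$h_i\le2Er_i,\qquad h_i\ge Er_i\ \ (i\in\mathcal I),\qquad k_1\ge cE(1+d).\tag{9}$$

Define
$$\Phi(v)=\nu(v-u_1)\nu(v-u_2)W(v-z_1)W(v-z_2),\qquad \mathcal J=\int_{|v-u_1|\ge1,\ |v-u_2|\ge1}\Phi(v)\,dv.$$
On $|v-u_i|\le1$, the function $\Phi(v)/\nu(v-u_i)$ takes the value $h_i$ at $u_i$ and has second derivative $O(h_i)$. So this neighbourhood contributes $O(h_i)$ to the convolution of the two $\Delta_1$ terms. The other terms from (6) sum to
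$$\sum_ih_i\big[\eta(u)+1-\eta(u_i-z_1)-\eta(u_i-z_2)\big].$$
By fact 1,
$$k^{(2)}\le\mathcal J-\sum_ih_i\log r_i+C(h_1+h_2).\tag{10}$$

To bound $\mathcal J$, use the partial fraction expansion
$$R(v)=\frac{(v-z_1)(v-z_2)}{(v-u_1)(v-u_2)}=1+\sum_i\frac{\rho_i}{v-u_i},\qquad \rho_i=\frac{(u_i-z_1)(u_i-z_2)}{u_i-u_{3-i}}.$$
Here $|\rho_i|\le r_i$. In the interior of $M$, two points lie on each side of $v$, so $R>0$. If $u_i$ is the smallest or the largest point, then $\rho_i/(v-u_i)\le0$ there. Hence, in the interior of $M$,
$$0<R(v)\le1+\sum_{i\in\mathcal I}\frac{r_i}{|v-u_i|}.\tag{11}$$

Put $r_*=\sum_{i\in\mathcal I}r_i$ and $M'=\{v\in M:\operatorname{dist}(v,\partial M)\ge1\}$. On $M'$ we have
$$\Phi(v)\le ER(v)\big(1+Ce^{-2\pi\operatorname{dist}(v,\partial M)}\big).$$
By (11), $M'$ contributes at most $Er_*\log(1+d)+CE(1+d+r_*)$ to $\mathcal J$.

On the rest of the integration domain, $\Phi\le C\widetilde Re^{-\pi S}$, where
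$$\widetilde R(v)=\frac{\omega(v-z_1)\omega(v-z_2)}{\omega(v-u_1)\omega(v-u_2)},\qquad \widetilde R(v)\le C(1+|v-v'|)^4\widetilde R(v').$$
So the rest contributes at most $CE\max_{\partial M}\widetilde R$. This maximum is at most $C(1+r_*)$, for the following reasons.

- If $d\ge2$, compare with the nearest point of $M'$ and use (11).
- If $d<2$ and $i\in\mathcal I$, compare with $\widetilde R(u_i)\le Cr_i$.
- If $\mathcal I$ is empty, then $\widetilde R\le1$ on $M$.

We have shown that
$$\mathcal J\le Er_*\log(1+d)+CE(1+d+r_*).$$

Now use (9) and $-r\log r\le1/e$. They give $-h_i\log r_i\le E$ for every $i$, and $-h_i\log r_i\le-Er_i\log r_i+E$ for $i\in\mathcal I$. Substituting in (10),
$$k^{(2)}\le E\sum_{i\in\mathcal I}r_i\log\frac{1+d}{r_i}+CE(1+d)+C(h_1+h_2).$$
Since $r\log((1+d)/r)\le1+d$, the last inequality in (9) gives (7) for a large absolute $C_0$. ∎

## 6. Proof of Theorem 4

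The argument uses the hidden-parameter method of [GRT], where the same mixing measure appears for the usual harmonic models.

Let $L^{o}$ be the generator with reservoirs. The operator $R_{1,\theta}$ is obtained by attaching an extra site of shape $a$ to site 1, applying the edge generator (3), and integrating the extra variable against $\mu_{a,\theta}$. The principal value can be exchanged with this integral because $(\log w_a)'$ is bounded. The same holds at site $N$.

By Theorem 1(a) and (2),
$$e^{tL^o}D(n,\cdot)(x)=\mathbb E_n\big[\theta_L^{\,n_0(t)}\theta_R^{\,n_{N+1}(t)}D(n(t),x)\big],\tag{12}$$
where the harmonic process on the right has absorbing sites $0$ and $N+1$. So Lemma 7 applies. All particles are eventually absorbed. Hence $e^{tL^o}f$ converges to a constant for every polynomial $f$.

Let $\Pi$ be the proposed stationary law. By (2), $\int D(n,\cdot)\,d\Pi=\mathbb E\prod_i\Theta_i^{n_i}$. The beta integral gives
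$$\sum_{l=1}^n\varphi_a(n,l)\big(\theta^{n-l}\theta'^{\,l}-\theta^n\big)=\int_0^1\big[((1-v)\theta+v\theta')^n-\theta^n\big](1-v)^{a-1}\frac{dv}v.$$
Thus, on the parameters $\Theta_i$, the generator acts by moving each $\Theta_i$ a fraction $v$ towards each neighbour at rate $(1-v)^{a-1}dv/v$. Here $\Theta_0=\theta_L$ and $\Theta_{N+1}=\theta_R$.

In terms of the gaps $B_1,\dots,B_{N+1}$, this is the continuous harmonic process. That process conserves the total and is reversible for products of $\gamma_a$ [FFG, GRT], so it preserves Dirichlet$(a,\dots,a)$. Hence $\int L^of\,d\Pi=0$ for all polynomials $f$.

It follows that the limit of $e^{tL^o}f$ is $\int f\,d\Pi$. Since the $\Theta_i$ are bounded, $\Pi$ has an exponential moment. The method of moments now gives stationarity of $\Pi$ and weak convergence from every starting point, and hence uniqueness. ∎

## References

- [BW] D. Basu, K. B. Wolf, *The unitary irreducible representations of SL(2,R) in all subgroup reductions*, J. Math. Phys. 23 (1982).
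- [CFG] G. Carinci, C. Franceschini, W. Groenevelt, *q-Orthogonal dualities for asymmetric particle systems*, arXiv:2003.07837.
- [DKS] P. Diaconis, K. Khare, L. Saloff-Coste, *Gibbs sampling, exponential families and orthogonal polynomials*, arXiv:0808.3852.
- [E] G. K. Eagleson, *Polynomial expansions of bivariate distributions*, Ann. Math. Statist. 35 (1964).
- [FFG] C. Franceschini, R. Frassek, C. Giardinà, *Integrable heat conduction model*, J. Math. Phys. 64 (2023).
- [FG] C. Franceschini, C. Giardinà, *Stochastic duality and orthogonal polynomials*, arXiv:1701.09115.
- [FGHS] C. Franceschini, P. Gonçalves, K. Hayashi, M. Sasada, *Degree-preserving conservative processes and a unified approach for their hydrodynamics*, arXiv:2604.03548.
- [FGK] R. Frassek, C. Giardinà, J. Kurchan, *Non-compact quantum spin chains as integrable stochastic particle processes*, arXiv:1904.01048.
- [FJRW] S. Floreani, S. Jansen, F. Redig, S. Wagner, *Intertwining and duality for consistent Markov processes*, arXiv:2112.11885.
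- [FrG] R. Frassek, C. Giardinà, *Exact solution of an integrable non-equilibrium particle system*, arXiv:2107.01720.
- [G] W. Groenevelt, *Orthogonal stochastic duality functions from Lie algebra representations*, arXiv:1709.05997.
- [GRT] C. Giardinà, F. Redig, B. van Tol, *Intertwining and propagation of mixtures for generalized KMP models and harmonic models*, arXiv:2406.01160.
- [RS1] F. Redig, F. Sau, *Factorized duality, stationary product measures and generating functions*, arXiv:1702.07237.
- [RS2] F. Redig, F. Sau, *Generalized immediate exchange models and their symmetries*, arXiv:1606.08692.
- [TT] S. Tyan, J. B. Thomas, *Characterization of a class of bivariate distribution functions*, J. Multivariate Anal. 5 (1975).
- [Z] Z. Zhou, *Orthogonal polynomial stochastic duality functions for multi-species SEP(2j) and multi-species IRW*, arXiv:2110.07042.
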